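\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\la}{{\rm la}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
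\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\title[Dimension and growth of eigenvarieties]{The dimension and growth of eigenvarieties attached to completed cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill and Loeffler attached an eigenvariety to each completed cohomology group of a reductive group and each parabolic subgroup $P = MN$ at $p$. Its dimension is at most that of $Z(M)$, and they obtained equality when the completed cohomology is cofree. We prove, with no cofreeness hypothesis, that the bound is attained in the middle degree for every group with discrete series, once the level in $[M,M]$ is small enough. We also count the points of given weight and slope at most $h$. There are always $O(h^{\dim N})$ of them. This exponent is exact at almost every weight in the case just described; in all other cases it drops by at least one, provided the group is semisimple and $P$ contains no simple factor. Finally, we show that equidimensionality can fail, even for a Shimura curve.
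\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\mathfrak{G}$ be a connected reductive group over a number field $F$, let $\p$ be a prime of $F$ above $p$, and regard $G = \mathfrak{G}(F_\p)$ as a locally $\Qp$-analytic group. Emerton \cite{Eme-int} constructed eigenvarieties for $\mathfrak{G}$ by applying his Jacquet functor \cite{Eme-jac}, for a Borel subgroup of $G$, to the completed cohomology groups $\tilde H^i$. Hill and Loeffler \cite{HL} extended this to an arbitrary parabolic $P = MN$. Write $Z$ and $D$ for the centre and the derived group of $M$, and $\fz = \Lie Z$. Given an irreducible algebraic representation $W$ of $M$ and an open compact subgroup $U = U_\p \times U^{(\p)}$ of $D \times \mathfrak{G}(\mathbb{A}_f^{\p})$, they define a rigid space
\[ \EE(i, P, W, U) \subseteq \widehat Z \times \Spec \HH^{\rm sph},\]
finite over the character space $\widehat Z$. Its points are the systems of eigenvalues of $Z$ and of the spherical Hecke algebra $\HH^{\rm sph}$ in $\Hom_U(W, J_P \tilde H^i_\la)$.

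Their main theorem says that $\EE(i, P, W, U) \to \fz'$ has discrete fibres, so that the dimension is at most $\dim Z$. The statements in the other direction are conditional. The space is equidimensional of dimension $\dim Z$ if $(\tilde H^i_\la)^{U^{(\p)}}$ is \emph{cofree}, that is, a sum of copies of $C^\la(G_0)$ for some open compact $G_0 \subseteq G$. It contains the classical points of degree $i$ if the edge maps of Emerton's spectral sequence (see \eqref{eq:ss} below) are isomorphisms.

Both hypotheses hold for groups compact at infinity, where the theory has been taken much further \cite{Loe, BD}. For Shimura varieties, geometric vanishing theorems make the spectral sequence degenerate at a generic maximal ideal of the Hecke algebra in many cases \cite{CS}, and at sufficiently regular infinitesimal characters in general \cite{LP}. For arbitrary groups, later work has instead changed the construction: it uses overconvergent or $S$-arithmetic cohomology \cite{Urb, Han, BW, Tar}, or a derived Jacquet functor applied to a complex \cite{Fu-der}. In particular, Urban obtains eigenvarieties of full dimension for groups with discrete series which are quasi-split at $p$. These results do not give a lower bound for the dimension of $\EE(i, P, W, U)$, because $J_P$ is not exact: a family of overconvergent classes could come from a higher derived Jacquet module of $\tilde H^{i'}$ with $i' < i$.

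\subsection{Statement of the main results}

We assume $P \ne G$, and put $d = \dim_{\Qp} N$. Coefficients are taken in a sufficiently large finite extension $K$ of $\Qp$. Fix a torsion-free open compact subgroup $Z_0 \subseteq Z$. A point of $\EE(i, P, W, U)$ has a \emph{weight} in $\widehat Z_0$ and a \emph{slope}, which is the valuation of its eigenvalue for a fixed Hecke operator at $\p$ (see \S \ref{ssect:notation}). Let $\NN_\kappa(h)$ be the number of points of weight $\kappa$ and slope at most $h$, each counted with the dimension of its generalised eigenspace in weight $\kappa$.

Let $A$ be the identity component of the real points of the maximal $\mathbb{Q}$-split central torus of $\operatorname{Res}_{F/\mathbb{Q}} \mathfrak{G}$. We say $\mathfrak{G}$ \emph{has discrete series} if $\mathfrak{G}(F \otimes \mathbb{R})/A$ has a compact Cartan subgroup. We then write $2q$ for the dimension of the symmetric space of this group.

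\begin{theorem*}[Theorem \ref{thm:main}]~
\begin{enumerate}
\item In all cases $\NN_\kappa(h) = O(h^d)$ as $h \to \infty$, uniformly for $\kappa$ in an affinoid.
\item Suppose $\mathfrak{G}$ has discrete series and $i = q$. For any $P$, $W$ and $U^{(\p)}$, and all sufficiently small $U_\p \subseteq D$, we have
\[ \dim \EE(q, P, W, U) = \dim Z. \]
The union of the components of this dimension maps onto $\fz'$, with infinite fibres. Moreover $\limsup_{h \to \infty} \NN_\kappa(h)/h^d > 0$ for Haar-almost all $\kappa \in \widehat Z_0(K)$.
\item Suppose $\mathfrak{G}$ is semisimple and $P$ contains no simple factor of $G$. If $\mathfrak{G}$ has no discrete series, or if $i \ne q$, then $\NN_\kappa(h) = O(h^{d-1})$ for every $\kappa$.
\end{enumerate}
\end{theorem*}

There is no restriction on $p$ or on the structure of $G$. When $P$ is a Borel subgroup, $D$ is trivial, and (2) applies to Emerton's eigenvariety at every tame level. Our second result concerns classical points, and makes no assumption on the edge map.

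\begin{theorem*}[Theorem \ref{thm:classical}]
Suppose $\mathfrak{G}$ has discrete series. For sufficiently small $U_\p$, the classical points lying on $\EE(q, P, W, U)$ have Zariski closure of dimension exactly $\dim Z$. Among the classical eigenvalue systems of degree $q$, fixed algebraic weight and slope at most a fixed large constant, counted with multiplicity, the proportion lying on a component of dimension $\dim Z$ tends to $1$ along a cofinal sequence of levels in $M$.
\end{theorem*}

One would like to remove the cofreeness hypothesis from the equidimensionality statement as well. This is impossible.

\begin{theorem*}[Theorem \ref{thm:example}]
There is a Shimura curve over $\mathbb{Q}(\sqrt{5})$ whose eigenvariety in degree $q = 1$, for a Borel subgroup at $\p = (2)$, is not equidimensional.
\end{theorem*}

We do not obtain an asymptotic formula for $\NN_\kappa(h)$, nor a lower bound at every weight.

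The first two theorems come from results about an arbitrary unitary admissible Banach representation $V$ of $G$. We resolve $V$ minimally by cofree representations $I^0 \to I^1 \to \cdots$ of a very small subgroup. If $V$ has positive corank, then $I^1$ is much smaller than $I^0$. On the one hand, $I^1$ bounds the number of eigenvectors of bounded slope which fail to deform over weight space. On the other hand, at suitably ramified weights, $V$ has a number of locally algebraic eigenvectors of bounded slope proportional to the size of $I^0$. So most of these deform.

Several of the ingredients are adapted from earlier work. The rank estimates go back to Harris \cite{Har}, and were applied to completed cohomology by Calegari and Emerton \cite{CE}. Hecke operators are lifted to complexes of representations of a compact group in \cite{Fu-der}. Counting slopes from above by matrix estimates, and from below by classical forms with ramified character, is the method of Liu--Wan--Xiao \cite{LWX} and Ye \cite{Ye}; Ye found the exponent $d$ in this way for definite unitary groups split at $p$, with $P$ a Borel subgroup. Part (3) is an analogue for slopes of Fu's saving of one power of the weight for ${\rm SL}_2$ \cite{Fu-bia}. Like that result, it depends on the faithfulness of Verma modules over Iwasawa algebras \cite{AW, Mann}; we prove directly the form of faithfulness that we need.

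\section{Preliminaries}

\subsection{Notation and definitions}\label{ssect:notation}

Until \S \ref{sect:global}, $G$ is the group of points of a connected reductive group over $\Qp$, and $P = MN$, $Z$, $D$ are as above. Let $\Nbar$ be the unipotent radical opposite to $N$. We use Gothic letters for Lie algebras, and set
\[ n = \dim G, \qquad d = \dim N > 0, \qquad \ell = \dim Z.\]
The field $K$ splits $G$; it has integers $\OO$, uniformiser $\varpi$ and residue field $\mathbb{F}$. We normalise $v(p) = 1$ and $|p| = p^{-1}$. Points of rigid spaces are $\overline{K}$-points, and we enlarge $K$ without comment when working at such a point.

Fix a cocharacter $\nu$ of $Z$, defined over $\Qp$, whose weights on $\fn$ are positive. Let $a$ be the sum of these weights, and $z = \nu(p)$. If $N_0 \subseteq N$ is open compact and $z N_0 z^{-1} \subseteq N_0$, the index is $p^a$, and we have the operator
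\[ T = \sum_{x \in N_0 / z N_0 z^{-1}} xz \]
on the $N_0$-invariants of any representation. The monoid $Z^+$ of $z' \in Z$ with $z' N_0 z'^{-1} \subseteq N_0$ acts on these invariants by the corresponding averages, so $z$ acts as $p^{-a}T$. For any $z' \in Z$ we have $z' z^k \in Z^+$ when $k \gg 0$. For $\delta \in \widehat Z$ we put $u(\delta) = p^a \delta(z)$, and call $v(u(\delta))$ the \emph{slope} of $\delta$.

Let $V$ be a unitary admissible Banach representation of $G$, let $W$ be an irreducible algebraic representation of $M$ over $K$, and let $U \subseteq D$ be open compact. By \cite[\S 3]{HL}, the space
\[ \mathcal{J} = \Hom_U(W, J_P V_\la) \]
is an essentially admissible $Z$-representation, so it is dual to a coherent sheaf $\FF$ on $\widehat Z$. (We let $Z$ act through $J_P V_\la$ alone. This differs from \cite{HL} by a translation of $\widehat Z$.) By \cite[\S 4]{HL}, the support of $\FF$ has discrete fibres over $\fz'$. We will use the universal property of $J_P$ \cite[3.2.4, \S 3.4]{Eme-jac}: for any finite-dimensional locally analytic $Z$-representation $B$,
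\begin{equation}\label{eq:univ}
\Hom_Z(B, J_P V_\la) = \Hom_{Z^+}(B, V_\la^{N_0}).
\end{equation}

\begin{definition}
Let $Z_0 \subseteq Z$ be open compact, and let $\delta \in \widehat Z$ restrict to $\kappa \in \widehat Z_0$. The stalk $\FF_\delta$ is finite over the local ring of $\widehat Z_0$ at $\kappa$. We write $m(\delta)$ for its minimal number of generators over this ring, and $\rho(\delta)$ for its rank. We set
\[ \NN_\kappa(h) = \sum m(\delta), \qquad \NN^+_\kappa(h) = \sum \rho(\delta),\]
the sums being over those $\delta$ of slope at most $h$ which restrict to $\kappa$.
\end{definition}

Thus $m(\delta)$ is the dimension of the generalised $\delta$-eigenspace in $\mathcal{J}^{Z_0 = \kappa}$. We have $\rho(\delta) \le m(\delta)$, and $\rho(\delta) > 0$ exactly when $\delta$ lies on an $\ell$-dimensional component of the support of $\FF$. Neither number depends on $Z_0$, since $\widehat Z_0 \to \fz'$ is \'etale. Neither decreases when $U$ is shrunk, since the old sheaf is a direct summand of the new one.

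All of our upper bounds will come from the following observation.

\begin{lemma}\label{lem:count}
Let $T$ be a compact operator of norm at most $1$ on a $K$-Banach space, and let $h > 0$. If $\|T\phi\| \le p^{-2h} \|\phi\|$ on a subspace of codimension at most $c$, then $T$ has at most $2c$ eigenvalues of valuation $\le h$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $S$ be the sum of the corresponding generalised eigenspaces, and $s = \dim S$. Extend an orthogonal basis of the intersection of $S$ with the given subspace to an orthogonal basis of $S$. Then $p^{-sh} \le |\det(T \mid S)| \le p^{-2h(s - c)}$.
\end{proof}

\subsection{Small subgroups and their characters}

We have $\fg = \nbar \oplus \fd \oplus \fz \oplus \fn$. Let $\xi$ be the linear form on $\fg$ obtained by pairing with $\mathrm{d}\nu(1)$ under the Killing form. It factors through $\fz$, and $(\sx, \sy) \mapsto \xi([\sx, \sy])$ is a perfect pairing between $\fn$ and $\nbar$. Choose a lattice $\fn^\circ \subseteq \fn$ which is graded by the weights of $\nu$, and let $\nbar^\circ$ be the dual lattice. Choose a lattice $\fz^\circ \subseteq \fz$ which contains the $\fz$-components of $[\fn^\circ, \nbar^\circ]$ and satisfies $\xi(\fz^\circ) \subseteq \Zp$, and any lattice $\fd^\circ \subseteq \fd$. Let $\fg^\circ$ be the sum of the four.

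From now on, $j$ denotes an integer which is large enough in terms of these choices and of finitely many fixed algebraic representations. Put $H_j = \exp(p^j \fg^\circ)$, and define $\Nbar_j$, $D_j$, $Z_j$, $N_j$ similarly. Then $H_j$ is a uniform pro-$p$ group, with an Iwahori decomposition $H_j = \Nbar_j M_j N_j = N_j M_j \Nbar_j$, where $M_j = D_j \times Z_j$. We write $P_j = M_j N_j$, and we form $T$ using $N_j$.

For $\sx \in \fn$ and $\sy \in \nbar$ near $0$ there is a factorisation
\begin{equation}\label{eq:factor}
e^{-\sx} e^{\sy} e^{\sx} = e^{\sy'} e^{\sa} e^{\sfc} e^{\sx'}, \qquad (\sy', \sa, \sfc, \sx') \in \nbar \times \fd \times \fz \times \fn.
\end{equation}
By the Campbell--Hausdorff formula, $\sy' + \sa + \sfc + \sx' = \sy - [\sx, \sy] + E(\sx, \sy)$, where $E$ is a convergent power series whose terms have degree at least $3$. As $j$ is large,
\begin{equation}\label{eq:est}
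[\sx, \sy] \in p^{j + a} \fg^\circ \ \text{ and } \ E(\sx, \sy) \in p^{2j} \fg^\circ \quad \text{for } \sx \in p^{j-a} \fn^\circ,\ \sy \in p^{j-1} \nbar^\circ,
\end{equation}
and the same holds after extending scalars to $\OO_{\mathbb{C}_p}$.

In particular $\sfc \in p^{2j} \fz^\circ$ when $e^\sx \in N_j$ and $e^\sy \in \Nbar_j$. It follows that every character $\chi$ of $Z_j / Z_{2j}$ extends to a character of $H_j$ which is trivial on $\Nbar_j$, $D_j$ and $N_j$. Fix a character $\psi$ of $\Qp$ with kernel $\Zp$. We call $\chi$ \emph{generic} if $\chi(e^\sfc) = \psi(p^{-2j} \xi'(\sfc))$ for a linear form $\xi' : \fz^\circ \to \Zp$ congruent to $\xi$ modulo $p$. Of the $p^{\ell j}$ characters $\chi$, exactly $p^{\ell(j-1)}$ are generic.

The next lemma is a variant of a familiar computation in the theory of types; compare \cite{Rod, Roc}.

\begin{lemma}\label{lem:smooth}
Let $\pi$ be a smooth representation of $G$.
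\begin{enumerate}[(i)]
\item The operator $T$ preserves the eigenspace $\pi^{H_j, \chi}$, and each vector of $\pi^{P_j, \chi}$ is carried into $\pi^{H_j, \chi}$ by a power of $T$.
\item If $\chi$ is generic, then $T'T = 1$ on $\pi^{H_j, \chi}$, where $T' = p^{-a} \sum_{x \in \Nbar_j / z^{-1} \Nbar_j z} x z^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon$ be the projector onto $\pi^{H_j, \chi}$. It is the product of the projectors for $N_j$, $(M_j, \chi)$ and $\Nbar_j$, in this order or in the opposite one. If $\phi \in \pi^{P_j, \chi}$, then $z^k \phi$ is fixed by $\Nbar_j$ for large $k$, and for all $k \ge 0$ if $\phi \in \pi^{H_j, \chi}$. For such $k$ we have $T^k \phi = p^{ak} \epsilon z^k \phi$. This proves (i).

In the same way $T' = \epsilon z^{-1}$ on $\pi^{H_j, \chi}$. So for $\phi$ in this space,
\[ T'T\phi = \sum_{x \in z^{-1} N_j z / N_j} \epsilon x \phi. \]
Let $x = e^\sx$ occur in the sum, with $x \notin N_j$. The pairing defined by $\xi'$ puts $\fn^\circ$ and $\nbar^\circ$ in duality, so there is $\sy \in p^j \nbar^\circ$ such that $\xi'$ of the $\fz$-component of $[\sx, \sy]$ is not in $p^{2j}\Zp$. By \eqref{eq:factor} and \eqref{eq:est}, $g = x^{-1} e^\sy x$ lies in $H_j$ and $\chi(g) \ne 1$. But $\epsilon x \phi = \epsilon e^\sy x \phi = \chi(g) \epsilon x \phi$, so this term vanishes.
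\end{proof}

\subsection{Minimal resolutions}

Let $V^\circ$ be the unit ball of an invariant norm on $V$. Then $\mathsf{M} = \Hom_\OO(V^\circ, \OO)$ is $\OO$-torsion-free and finitely generated over the local ring $\OO[[H_j]]$ \cite{ST-ban}. Its rank over this ring is $r p^{nj}$, for a number $r \ge 0$ independent of $j$, which we call the \emph{corank} of $V$. Dualising a minimal free resolution of $\mathsf{M}$ gives an exact sequence of $H_j$-representations
\begin{equation}\label{eq:res}
0 \to V \to I^0 \to I^1 \to \cdots, \qquad I^k = C(H_j, K)^{b_k},
\end{equation}
where $H_j$ acts by right translation. The integers $b_k$ depend on $j$.

\begin{lemma}[cf.~\cite{Har, CE}]\label{lem:betti}
As $j \to \infty$, we have $b_0 = r p^{nj} + O(p^{(n-1)j})$, and $b_k = O(p^{(n-1)j})$ for each $k \ge 1$.
\end{lemma}

\begin{proof}
Fix $j_0$, and let $\Omega = \mathbb{F}[[H_{j_0}]]$, with maximal ideal $\mathfrak{m}$. We have $b_k = \dim H_k(H_j, \mathsf{M}/\varpi)$. The rank of $\mathsf{M}/\varpi$ over $\Omega$ is $r p^{n j_0}$, as one sees by reducing a finite free resolution of $\mathsf{M}$. We prove the corresponding estimates for every finitely generated $\Omega$-module $Q$.

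The graded ring of $\Omega$ is a polynomial ring in $n$ variables \cite[7.24]{DDMS}, and $\mathfrak{m}^{np^j}$ kills $H_0(H_j, Q)$. If $Q$ is torsion, its Hilbert--Samuel polynomial has degree less than $n$, so $\dim H_0(H_j, Q) = O(p^{(n-1)j})$. If $Q$ has rank $s$, there are maps $\Omega^s \to Q$ and $Q \to \Omega^s$ with torsion cokernels, so $\dim H_0(H_j, Q) = s p^{n(j - j_0)} + O(p^{(n-1)j})$. Finally take an exact sequence $0 \to Q_1 \to \Omega^b \to Q \to 0$. Its homology sequence and the additivity of ranks give the estimate for $H_1$, and $H_{k+1}(H_j, Q) = H_k(H_j, Q_1)$ for $k \ge 1$.
\end{proof}

\section{Fibres of the weight map}

\subsection{Analytic induced modules}

Let $R$ be a reduced affinoid algebra, with its supremum norm. We say a continuous character $\kappa : Z_j \to R^\times$ is \emph{$j$-small} if $\kappa(Z_{2j}) \subseteq 1 + p^3 R^\circ$. In that case $\sfc \mapsto \kappa(e^\sfc)$ is given on $p^{2j}\fz^\circ$ by an exponential series which converges, with norm $1$, on $p^{2j-1} \fz^\circ \otimes \OO_{\mathbb{C}_p}$. Any character $Z_0 \to R^\times$ restricts to a $j$-small one when $j$ is large enough.

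Let $\kappa$ be $j$-small. Let $W_\kappa$ be $W \otimes R$, with $D_j$ acting on $W$, with $Z_j$ acting through $\kappa$, and with $N_j$ acting trivially. We norm it using a fixed lattice in $W$. Then $\Hom_{P_j}(W_\kappa, C(H_j, R))$ is the module of continuous functions
\[ \phi : H_j \to \Hom_R(W_\kappa, R) \quad \text{with} \quad \phi(g g') = \phi(g) \circ g' \text{ for } g' \in P_j.\]
The group $H_j$ acts on these by $(L_x \phi)(g) = \phi(x^{-1} g)$. We regard $\phi$ as a function of $y \in \nbar^\circ \cong \Zp^d$, by evaluating at $\exp(p^j y)$. For $s \ge 0$, let $\cA_s$ be the Banach module of those $\phi$ which are given by a convergent power series on each coset of $p^s \Zp^d$. Let $\cA_{-1}$ consist of those given by a single series converging for $|y_i| \le p$. We write $\|\cdot\|_s$ for the Gauss norm on $\cA_s$.

\begin{lemma}\label{lem:action}
For $s \ge -1$, the operators $L_x$ are isometries of $\cA_s$, and they extend to an action of $\OO[[H_j]]$ by operators of norm at most $1$.
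\end{lemma}

\begin{proof}
For $x = e^\sx \in N_j$, \eqref{eq:factor} gives
\begin{equation}\label{eq:Lx}
(L_x \phi)(e^\sy) = \phi(e^{\sy'}) \circ e^\sa e^\sfc.
\end{equation}
Consider this on the polydisc $|y_i| \le p$. By \eqref{eq:est}, the substitution $y \mapsto y'$ differs from the identity by a series of norm at most $p^{-1}$. So it is an automorphism of this polydisc and of the unit polydisc, and it permutes the polydiscs of radius $p^{-s}$ centred in $\Zp^d$. Moreover $\sa$ and $\sfc$ take values in $p^j \fd^\circ \otimes \OO_{\mathbb{C}_p}$ and $p^{2j-1} \fz^\circ \otimes \OO_{\mathbb{C}_p}$, so the multiplier $e^\sa e^\sfc$ and its inverse are analytic of norm $1$. For $x$ in $\Nbar_j$ or $M_j$ the substitution has the same form up to a translation, and the multiplier is constant. These formulae are continuous in $x$, so we may integrate against measures.
\end{proof}

\subsection{Lifting the Hecke operator}

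Put $H^- = H_j \cap z^{-1} H_j z$ and $H^+ = z H^- z^{-1}$. The resolution of $\mathsf{M}$ is free over $\OO[[H^\pm]]$, and $z$ preserves $V^\circ$. Hence $z : V \to V$ extends to an endomorphism $(z_k : I^k \to I^k)_{k \ge 0}$ of \eqref{eq:res}, of norm at most $1$, such that
\[ z_k \circ g = (z g z^{-1}) \circ z_k \quad \text{for } g \in H^-.\]
Since $P_j \subseteq H^-$, the formula $T = \sum_x x z_k$ defines an operator on $\Hom_{P_j}(W_\kappa, I^k \mathbin{\widehat\otimes} R)$, commuting with the differentials.

\begin{proposition}\label{prop:improve}
For $s \ge 0$, $T$ maps $\cA_s^{b_k}$ to $\cA_{s-1}^{b_k}$, with norm at most $1$.
\end{proposition}

\begin{proof}
For $x \in N_j$ there is a matrix $\lambda_x$ over $\OO[[H_j]]$, acting by left translation, such that $(z_k \phi)(x) = (\lambda_x \phi)(1)$ for all $\phi \in I^k$. Applying this to right translates of $\phi$ gives $(z_k \phi)(xg) = (\lambda_x \phi)(z^{-1} g z)$ for $g \in H^+$. If $e^\sy \in \Nbar_j$, then $g = x^{-1} e^\sy x$ lies in $H^+$ by \eqref{eq:est}. So, in the notation of \eqref{eq:factor},
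\[ (x z_k \phi)(e^\sy) = (z_k \phi)(xg) = (\lambda_x \phi)(z^{-1} e^{\sy'} z) \circ e^\sa e^\sfc. \]
Comparing with \eqref{eq:Lx}, we find $T = \sum_x L_x \theta \lambda_x$, where $\theta$ is the substitution $y \mapsto \Ad(z^{-1}) y$. As $\Ad(z^{-1}) \nbar^\circ \subseteq p \nbar^\circ$, the map $\theta$ sends $\cA_s$ to $\cA_{s-1}$ with norm at most $1$. Now apply lemma \ref{lem:action}.
\end{proof}

The inclusion $\cA_{-1} \subseteq \cA_0$ is compact. We therefore have Fredholm determinants
\[ \Phi_k(\kappa, t) = \det(1 - tT \mid \cA_0^{b_k}), \]
whose formation commutes with base change in $R$ \cite[\S 2]{Buz}. When $R = K$, we write $S_\kappa(I) = \Hom_{P_j}(W_\kappa, I_\la)$ for $I = V$ or $I^k$. Then
\[ S_\kappa(I^k) = \bigcup_s \cA_s^{b_k}, \qquad S_\kappa(V) = \ker\left(S_\kappa(I^0) \to S_\kappa(I^1)\right). \]
By proposition \ref{prop:improve}, the generalised eigenspace of $T$ in $S_\kappa(I^k)$ for an eigenvalue $\alpha \ne 0$ lies in $\cA_0^{b_k}$. Its dimension $m_k(\kappa, \alpha)$ is the order of vanishing of $\Phi_k(\kappa, t)$ at $t = \alpha^{-1}$. Put $C_0 = 2 \cdot 3^d \dim W$.

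\begin{corollary}\label{cor:model}
Let $U = D_j$, and let $\kappa \in \widehat Z_j$ be $j$-small.
\begin{enumerate}[(i)]
\item For $h \ge 1$ we have $\sum_{v(\alpha) \le h} m_k(\kappa, \alpha) \le C_0 b_k h^d$.
\item For $\alpha \ne 0$, the generalised $\alpha$-eigenspace of $T$ in $S_\kappa(V)$ is identified with that of $p^a z$ in $\mathcal{J}^{Z_j = \kappa}$. Its dimension lies between $m_0(\kappa, \alpha) - m_1(\kappa, \alpha)$ and $m_0(\kappa, \alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The condition that $T\phi$ contain no monomial of degree less than $2h$ defines a subspace of $\cA_0^{b_k}$ of codimension at most $b_k (3h)^d \dim W$. On it, $\|T\phi\|_0 \le p^{-2h} \|T\phi\|_{-1} \le p^{-2h} \|\phi\|_0$. Apply lemma \ref{lem:count}.

(ii) The bounds follow from the description of $S_\kappa(V)$ as a kernel. The eigenspace is thus finite-dimensional. It is stable under $Z^+$, which acts invertibly on it, since each element of $Z^+$ divides a power of $z$. The identification now follows from \eqref{eq:univ}.
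\end{proof}

\begin{theorem}\label{thm:upper}
For any $V$, $W$, $U$ and any affinoid in $\widehat Z_0$, there is a constant $C$ such that $\NN_\kappa(h) \le C h^d$ for all $h \ge 1$ and all $\kappa$ in the affinoid.
\end{theorem}

\begin{proof}
Choose $j$ so that $D_j \subseteq U$, $Z_j \subseteq Z_0$ and all of these characters restrict to $j$-small ones. By corollary \ref{cor:model} we may take $C = C_0 b_0$.
\end{proof}

\subsection{Representations of corank zero}

In this subsection $G$ is semisimple and $P$ contains no simple factor of $G$, so that $G$ acts on $G/P$ with finite kernel. We take $R = K$.

\begin{lemma}\label{lem:pde}
Suppose $W$ is trivial and $\kappa$ is $j$-small. There is an open subgroup $H' \subseteq H_j$ with the following property. If $f \in \OO[[H']]$ is nonzero and $h \ge 1$, then the kernel of $f$ on $\cA_{-1}$ has a subspace of codimension $O_f(h^{d-1})$ on which $\|\phi\|_0 \le p^{-2h} \|\phi\|_{-1}$.
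\end{lemma}

\begin{proof}
On $\cA_0 = K\langle y \rangle$ we have $(L_x\phi)(y) = c_x(y)\, \phi(y + \eta_x(y))$, where $c_x$ is a unit of norm $1$, and $c_x$ and $\eta_x \in \cA_0^d$ depend continuously on $x$. Choose $H'$ so that $\|\eta_x\|_0 \le p^{-3}$ for $x \in H'$. By Taylor's formula, $f$ acts as the differential operator
\[ \sum_{\beta \in \mathbb{N}^d} a_\beta \partial^\beta, \qquad a_\beta = \frac{1}{\beta!} \int_{H'} c_x \eta_x^\beta \, \mathrm{d}f(x), \qquad \|a_\beta\|_0 \le p^{-2|\beta|}. \]

We first show that some $a_\beta$ is nonzero. If $\eta_x = \eta_{x'}$, then $x^{-1}$ and $x'^{-1}$ agree on an open subset of $G/P$, hence everywhere, and so $x = x'$ because $H_j$ is torsion-free. Let $\mathcal{K}$ be the completed fraction field of $\cA_0$. The coordinates of $x \mapsto \eta_x \in \mathcal{K}^d$ separate the points of $H'$, so polynomials in them are dense in $C(H', \mathcal{K})$, by Kaplansky's form of the Stone--Weierstrass theorem \cite{Kap}. As $x \mapsto c_x$ is a unit of $C(H', \mathcal{K})$, the vanishing of all the $a_\beta$ would force $f = 0$.

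Let $\mu = \max_\beta \|a_\beta\|_0\, p^{|\beta|}$, and let $\beta_0$ be the lexicographically smallest index attaining the maximum. Enlarging $K$, choose $y_0 \in \OO^d$ with $|a_{\beta_0}(y_0)| = \|a_{\beta_0}\|_0$. Let $\phi \ne 0$ be killed by $f$, and write $\phi_\gamma = (\partial^\gamma \phi)(y_0)$. Let $\mu' = \max_\gamma |\phi_\gamma|\, p^{-|\gamma|}$, and let $\gamma_0$ be the lexicographically largest index attaining this maximum.

We claim that $\gamma_0 \notin \beta_0 + \mathbb{N}^d$. Suppose $\gamma_0 = \beta_0 + \sigma$, and consider
\[ 0 = \partial^\sigma (f \phi)(y_0) = \sum_\beta \sum_{\tau \le \sigma} \binom{\sigma}{\tau} (\partial^\tau a_\beta)(y_0)\, \phi_{\beta + \sigma - \tau}. \]
The term indexed by $(\beta, \tau)$ has absolute value at most $\mu \mu' p^{|\sigma| - |\tau|}$. It can equal $\mu \mu' p^{|\sigma|}$ only if $\tau = 0$, $\beta \ge \beta_0$ and $\beta + \sigma \le \gamma_0$ in the lexicographic order. These conditions single out $(\beta_0, 0)$, and that term does attain the value. So the sum is nonzero, a contradiction.

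Now suppose also that $\|\phi\|_0 > p^{-2h} \|\phi\|_{-1}$. We have
\[ \|\phi\|_0 = \max |\phi_\gamma / \gamma!|, \qquad \|\phi\|_{-1} = \max |\phi_\gamma / \gamma!|\, p^{|\gamma|}, \]
so the first maximum is attained at some $\gamma$ with $|\gamma| < 2h$. As $|\gamma!| \ge p^{-|\gamma|}$, this gives $\mu' > p^{-4h} \|\phi\|_0$. Since $|\phi_{\gamma_0}| \le \|\phi\|_0$, we conclude that $|\gamma_0| < 4h$. The required subspace is therefore defined by the equations $\phi_\gamma = 0$ for $|\gamma| < 4h$ and $\gamma \notin \beta_0 + \mathbb{N}^d$. There are at most $|\beta_0| (4h + 1)^{d-1}$ of them.
\end{proof}

\begin{theorem}\label{thm:torsion}
Suppose $G$ is semisimple, $P$ contains no simple factor of $G$, and $V$ has corank zero. Then $\NN_\kappa(h) = O(h^{d-1})$ for every $W$, $U$ and $\kappa$.
\end{theorem}

\begin{proof}
Choose an algebraic representation $X$ of $G$ with a $D$-equivariant isomorphism $X_N \cong W$. Let $\omega$ be the character of $Z$ on $X_N$, let $\operatorname{pr} : X \to W$ be the projection, and fix a lattice in $X$ mapping onto the lattice in $W$. We may assume that $U = D_j$ and $Z_0 = Z_j$, and that $\kappa$ and $\omega$ are $j$-small.

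For $\phi \in S_\kappa(V) \subseteq S_\kappa(I^0)$, let $\phi_1, \phi_2, \dots$ be the coordinates of the functions
\[ g \mapsto \phi(g)(\operatorname{pr}(g^{-1} x)) \in K^{b_0}, \]
where $x$ runs through a basis of the lattice in $X$. These belong to the induced module for trivial $W$ and the character $\kappa\omega^{-1}$. As $j$ is large, $\exp(p^j y)$ acts on $X$ by an analytic family of isometries for $|y_i| \le p$. Hence $\|\phi\|_s = \max_i \|\phi_i\|_s$ for $s = 0, -1$.

Each $\phi_i$ is a matrix coefficient $g \mapsto \mu_i(g(\phi \circ \operatorname{pr}))$ of $\Hom(X, V)$, for a continuous linear form $\mu_i$ independent of $\phi$. The $H_j$-representation $\Hom(X, V)$ has corank zero, since tensoring with $X$ multiplies all ranks in a finite free resolution by $\dim X$. So $\mu_i$ is killed by some nonzero $f_i \in \OO[[H']]$, and then $f_i \phi_i = 0$ for all $\phi$.

By lemma \ref{lem:pde}, $S_\kappa(V) \cap \cA_{-1}^{b_0}$ has a subspace of codimension $O(h^{d-1})$ on which $\|\cdot\|_0 \le p^{-2h} \|\cdot\|_{-1}$. On its preimage under $T$ in the Banach space $S_\kappa(V) \cap \cA_0^{b_0}$, we have $\|T\phi\|_0 \le p^{-2h} \|\phi\|_0$ by proposition \ref{prop:improve}. Lemma \ref{lem:count} and corollary \ref{cor:model}(ii) complete the proof.
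\end{proof}

\section{Components of maximal dimension}

We return to general $G$ and $P$.

\subsection{The characteristic series}

The series $\Phi_k$ depend on our choices. We now show that the $\ell$-dimensional part of $\FF$ determines a canonical Fredholm series, in the sense of \cite[\S 1]{CM}, and that $I^1$ controls the rest of $\FF$.

\begin{proposition}\label{prop:series}~
\begin{enumerate}[(i)]
\item For any $U$ and $Z_0$ there is an entire series $\Phi = 1 + \sum_{k \ge 1} c_k t^k$, whose coefficients are analytic functions on $\widehat Z_0$ bounded by $1$, such that
\[ \Phi(\kappa, t) = \prod_{\delta|_{Z_0} = \kappa} (1 - u(\delta) t)^{\rho(\delta)} \quad \text{for all } \kappa. \]
\item If $U = D_j$ and $\kappa \in \widehat Z_j$ is $j$-small, then $\NN_\kappa(h) - \NN_\kappa^+(h) \le C_0 b_1 h^d$ for $h \ge 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $V$ is unitary, \eqref{eq:univ} shows that $|u(\delta)| \le 1$ on the support of $\FF$, and that $\delta(z')$ is bounded there for each $z' \in Z^+$. For arbitrary $z' \in Z$, both $z'z^k$ and $z'^{-1}z^k$ lie in $Z^+$ for some $k$, so $\delta(z')^{\pm 1}$ is bounded wherever the slope is. Hence the map $\delta \mapsto (\delta|_{Z_0}, u(\delta)^{-1})$ from the support of $\FF$ to $\widehat Z_0 \times \mathbb{A}^1$ is finite. Let $\mathcal{G}$ be the pushforward of $\FF$. Its support does not meet $t = 0$. Let $\Delta$ be the divisor formed by the $\ell$-dimensional components of this support, each with multiplicity the generic length of $\mathcal{G}$ along it.

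Let $B$ be a closed polydisc in $\widehat Z_0$. After enlarging $K$, the ring of functions on $B \times \{|t| \le p^k\}$ is a Tate algebra, and hence factorial. So $\Delta$ has an equation $f_k$ there, which we may normalise to be $1$ at $t = 0$. The unit $f_{k+1}/f_k$ has norm $1$, so its coefficient of $t^s$ has norm at most $p^{-ks}$. It follows that the $f_k$ converge to an entire series $\Phi$ over $B$, with divisor $\Delta$.

The order of $\Phi(\kappa, t)$ at a point $t_0$ is the rank of the stalk of $\OO_{B \times \mathbb{A}^1}/\Phi$ at $(\kappa, t_0)$ over the local ring at $\kappa$. The stalk of $\mathcal{G}$ has the same rank, since the two stalks have the same length at every prime of height one. This proves the product formula. The formula shows that the series for different $B$ glue, that they are defined over the original field $K$, and that $|c_k| \le 1$.

For (ii), fix $\alpha \ne 0$, and write $m$ and $\rho$ for the sums of $m(\delta)$ and $\rho(\delta)$ over the $\delta$ above $(\kappa, \alpha^{-1})$. Choose a closed disc $B'$ around $\alpha^{-1}$ containing no other zero of $\Phi_0(\kappa, t)\Phi_1(\kappa, t)$. Choose a polydisc $B$ around $\kappa$, consisting of $j$-small characters, over which the numbers of zeros of $\Phi_0$ and $\Phi_1$ in $B'$ are constant. By corollary \ref{cor:model}(ii), $\mathcal{G}$ is supported on $\Phi_0 = 0$ over $B$. So $\mathcal{G}(B \times B')$ is a finite $\OO(B)$-module, and its rank is $\rho$. By the same corollary, all of its fibres have dimension at least $m_0(\kappa, \alpha) - m_1(\kappa, \alpha)$. Therefore
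\[ \rho \ge m_0(\kappa, \alpha) - m_1(\kappa, \alpha) \ge m - m_1(\kappa, \alpha). \]
Sum over $\alpha$ with $v(\alpha) \le h$, and use corollary \ref{cor:model}(i).
\end{proof}

\subsection{Locally algebraic vectors}

Let $\mathcal{X}$ be the set of irreducible algebraic representations $X$ of $G$ with $X^N \cong W$ as a representation of $D$. It is nonempty, since we may twist the highest weight of $W$ by a large power of $\det \fn$. Highest weights are taken with respect to a Borel subgroup of $P$ over $K$. Write $\omega_X$ for the character of $Z$ on $X^N$. As $j$ is large, $\omega_X \chi$ is $j$-small for all $X \in \mathcal{X}$ and all characters $\chi$ of $Z_j/Z_{2j}$.

Consider the smooth $G$-representations $\pi_X^k = \Ext^k_\fg(X, V_\la)$. Slopes in $(\pi_X^k)^{H_j, \chi}$ will mean valuations of eigenvalues of $\omega_X(z) T$. The reason is that restriction to $X^N$ gives an injection
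\begin{equation}\label{eq:restrict}
(\pi_X^0)^{H_j, \chi} = \Hom_{H_j}(X \otimes \chi, V) \hookrightarrow S_{\omega_X \chi}(V)
\end{equation}
which carries $\omega_X(z) T$ to $T$.

\begin{lemma}\label{lem:ext}
The space $(\pi_X^k)^{H_j, \chi}$ has dimension at most $b_k \dim X$, and for $k = 0$ at least $(b_0 - b_1) \dim X$. For $h \ge 1$, its part of slope $\le h$ has dimension at most $C_0 b_k h^d$.
\end{lemma}

\begin{proof}
The complex $I^\bullet_\la$ is a resolution of $V_\la$ \cite[7.1]{ST-adm}. Its terms are acyclic for $\Hom_\fg(X, -)$, by the Poincar\'e lemma (see \cite[\S 1.1]{Eme-int}). So $\pi_X^k$ is the cohomology of $\Hom_\fg(X, I^\bullet_\la)$, and by functoriality $z$ acts through $\phi \mapsto z_k \phi z^{-1}$. Thus $(\pi_X^k)^{H_j, \chi}$ is the cohomology of the complex $\Hom_{H_j}(X \otimes \chi, I^\bullet)$, whose terms have dimension $b_k \dim X$. These terms are stable under $T$, by the proof of lemma \ref{lem:smooth}(i), and they embed in $S_{\omega_X\chi}(I^k)$ as in \eqref{eq:restrict}. Apply corollary \ref{cor:model}(i).
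\end{proof}

Given $X_1 \in \mathcal{X}$, let $X_l \in \mathcal{X}$ be the representation whose highest weight is that of $X_1$ twisted by $(\det \fn)^{l-1}$, for $l \ge 1$.

\begin{proposition}\label{prop:many}
Fix $X_1 \in \mathcal{X}$. There are an integer $C_1 \ge 1$ and a constant $c > 0$ such that the following hold for all large $j$, all generic $\chi$ and all $l \ge 1$.
\begin{enumerate}[(i)]
\item All slopes in $(\pi_{X_l}^0)^{H_j, \chi}$ are at most $C_1 l$.
\item If $r > 0$, $U = D_j$ and $\kappa = \omega_{X_l} \chi$, then $\NN^+_\kappa(C_1 l) \ge c\, r p^{nj} l^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the irreducible representation of highest weight $\det \fn$. Fix norms on $X_1$ and $Y$; they are $H_j$-invariant for large $j$. They induce a norm on $X_l \subseteq X_1 \otimes Y^{\otimes (l-1)}$, for which $z^{\pm 1}$ have norm at most $C^l$, with $C$ independent of $j$ and $l$. Give $\Hom(X_l, V)$ the operator norm. By lemma \ref{lem:smooth}(ii), the operator $\omega_{X_l}(z) T$ on the finite-dimensional space $(\pi_{X_l}^0)^{H_j, \chi}$ has inverse $\omega_{X_l}(z)^{-1} T'$. Since $V$ is unitary, this inverse has norm at most $p^a C^{2l}$. This proves (i).

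The character $\det \fn$ pairs positively with the coroots of the $d$ roots in $\fn \otimes K$. So Weyl's dimension formula gives $\dim X_l \ge 2c\, l^d$ for some $c > 0$. By (i), \eqref{eq:restrict}, lemma \ref{lem:ext} and corollary \ref{cor:model}(ii), we have $\NN_\kappa(C_1 l) \ge (b_0 - b_1) \dim X_l$. Proposition \ref{prop:series}(ii) now gives
\[ \NN_\kappa^+(C_1 l) \ge \left( 2c(b_0 - b_1) - C_0 C_1^d b_1 \right) l^d. \]
By lemma \ref{lem:betti}, the bracket is $2c\,r p^{nj} + O(p^{(n-1)j})$, which proves (ii).
\end{proof}

We will also need a form of Emerton's criterion for local algebraicity \cite[\S 4.4]{Eme-jac}. We recall the argument.

\begin{lemma}\label{lem:classical}
Let $X \in \mathcal{X}$ have highest weight $\lambda$, and suppose $\langle \lambda, \alpha^\vee \rangle \ge h \ge 0$ for every simple root $\alpha$ in $\fn \otimes K$. Then the image of \eqref{eq:restrict} contains the part of $S_{\omega_X\chi}(V)$ of slope $\le h$.
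\end{lemma}

\begin{proof}
Each $\phi \in S_{\omega_X\chi}(V)$ extends to a $\fg$-linear map $\tilde\phi : U(\fg) \otimes_{U(\Lie P)} X^N \to V_\la$. The kernel of the projection from the source onto $X$ is generated by singular vectors $x_\alpha$ of weight $\lambda - (\langle \lambda, \alpha^\vee \rangle + 1)\alpha$, one for each $\alpha$ as in the statement. The map $\phi \mapsto \tilde\phi(x_\alpha)$ takes values in $V^{N_j}$, and it carries $T$ to $p^s T$, where $s = (\langle \lambda, \alpha^\vee \rangle + 1)\langle \alpha, \nu \rangle > h$. As $T$ has norm at most $1$ on $V^{N_j}$, this map kills the part of slope $\le h$. So that part comes from $(\pi_X^0)^{P_j, \chi}$. Since $T$ is invertible on it, it comes from $(\pi_X^0)^{H_j, \chi}$, by lemma \ref{lem:smooth}(i).
\end{proof}

\subsection{Representations of positive corank}

Suppose $Z_0$ is torsion-free. Then $\widehat Z_0$ is an open unit polydisc with coordinates $w_1, \dots, w_\ell$, and the coefficients of $\Phi$ lie in $\OO[[w_1, \dots, w_\ell]]$. For $f = \sum a_\gamma w^\gamma$ in this ring, put $v_1(f) = \min_\gamma \left(v(a_\gamma) + |\gamma| v(\varpi)\right)$.

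\begin{lemma}\label{lem:integral}
For the Haar probability measure on $\widehat Z_0(K) = (\varpi\OO)^\ell$, we have $\int v(f(\kappa))\, \mathrm{d}\kappa \le 2^\ell v_1(f)$.
\end{lemma}

\begin{proof}
First take $\ell = 1$, but allow $f \ne 0$ to have integral coefficients in any complete extension of $K$. Let $x_1, \dots, x_s$ be its zeros in the disc $|w| \le |\varpi|$. Then $v_1(f) = v(a_s) + s\, v(\varpi) \ge s\, v(\varpi)$, and by Weierstrass preparation
\[ v(f(w)) = v_1(f) + \sum_{i=1}^s v\left((w - x_i)/\varpi\right) \]
on this disc. Each term of the sum has integral at most $\int_\OO v(x)\, \mathrm{d}x \le v(\varpi)$, which proves this case. In general, integrate over one variable at a time, regarding the variables not yet specialised as elements of the completed fraction field of a Tate algebra of radius $|\varpi|$.
\end{proof}

\begin{theorem}\label{thm:positive}
Suppose $V$ has positive corank. Then for every $W$ and all sufficiently small $U \subseteq D$, the support of $\FF$ has components of dimension $\ell$. Their union maps onto $\fz'$, with infinite fibres. If $Z_0$ is torsion-free, then
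\[ \limsup_{h \to \infty} \NN^+_\kappa(h)/h^d > 0 \quad \text{for almost all } \kappa \in \widehat Z_0(K). \]
\end{theorem}

\begin{proof}
Fix a torsion-free $Z_0$, and fix $j$ and $\chi$ as in proposition \ref{prop:many}, with $Z_j \subseteq Z_0$. It suffices to treat $U = D_j$. The character $\omega_{X_l}\chi$ of $Z_j$ has $[Z_0 : Z_j]$ extensions to $Z_0$. So one of these, $\kappa_l$, satisfies
\[ k_l := \NN^+_{\kappa_l}(C_1 l) \ge c'\, l^d, \]
with $c' > 0$ independent of $l$. The Newton polygon of $\Phi(\kappa_l, t)$ has a vertex at $k_l$, so
\begin{equation}\label{eq:vertex}
v(c_{k_l}(\kappa_l)) \le C_1 l\, k_l.
\end{equation}

In particular $c_k \ne 0$ for some $k \ge 1$. The map $\widehat Z_0 \to \fz'$ is surjective, and its fibres are the cosets of the group of characters of finite order. A nonzero bounded function cannot vanish on such a coset, since a measure on $Z_0$ is determined by its values on characters of finite order. Multiplying by a polynomial, we see that it cannot vanish on all but finitely many points of the coset either. So each fibre contains infinitely many $\kappa$ with $c_k(\kappa) \ne 0$. Above each of these there is a $\delta$ with $\rho(\delta) > 0$. This proves the first two assertions.

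All the $\kappa_l$ restrict to $j$-small characters. Hence there is $0 < \varepsilon \le 1$ such that $v(w_i(\kappa_l)) \ge \varepsilon v(\varpi)$ for all $i$ and $l$, and so $v(f(\kappa_l)) \ge \varepsilon v_1(f)$ for every $f$. By \eqref{eq:vertex} and lemma \ref{lem:integral}, the non-negative functions $\kappa \mapsto v(c_{k_l}(\kappa))/(l k_l)$ have bounded integrals. By Fatou's lemma, for almost every $\kappa$ there is $C > 0$ such that $v(c_{k_l}(\kappa)) \le C l k_l$ for infinitely many $l$. For such $l$, the $k_l$ smallest slopes of $\Phi(\kappa, t)$ have sum at most $C l k_l$, so at least half of them are $\le 2Cl$. Thus $\NN^+_\kappa(2Cl) \ge c' l^d / 2$.
\end{proof}

\section{Application to completed cohomology}\label{sect:global}

\subsection{The main theorem}

We return to the setting of the introduction, viewing $G$ as a group over $\Qp$ by restriction of scalars. The spaces $V^i = (\tilde H^i)^{U^{(\p)}}$ are unitary admissible Banach representations of $G$. For an algebraic representation $X$ of $G$, let
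\[ \Pi^i_X = \varinjlim_j H^i(Y(H_j U^{(\p)}), \mathcal{V}_{X'}) \]
be the cohomology of the tower of arithmetic quotients, with coefficients in the dual of $X$. By \cite[2.1.5, 2.2.18]{Eme-int} there is a $G$- and $\HH^{\rm sph}$-equivariant spectral sequence
\begin{equation}\label{eq:ss}
\Ext^k_\fg(X, V^i_\la) \Rightarrow \Pi_X^{k+i}.
\end{equation}

The sheaf $\FF$ attached to $V^i$, $W$ and $U_\p$ carries an action of $\HH^{\rm sph}$. By definition \cite[\S 6]{HL}, $\EE(i, P, W, U)$ is the relative spectrum of the algebra generated by this action. It is therefore finite and surjective over the support of $\FF$, and $\FF$ is the pushforward of a sheaf $\overline{\FF}$ whose support is all of $\EE(i, P, W, U)$.

\begin{proposition}[cf.~\cite{CE}]\label{prop:corank}
If $\mathfrak{G}$ has discrete series, then $V^q$ has positive corank. If $\mathfrak{G}$ is semisimple, then $V^i$ has corank zero in all other cases.
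\end{proposition}

\begin{proof}
Take $X$ trivial in \eqref{eq:ss}, and pass to $H_j$-invariants. By lemmas \ref{lem:betti} and \ref{lem:ext}, the corank of $V^i$ is the limit of $p^{-nj} \dim H^i(Y(H_j U^{(\p)}), K)$. Fix a large $j_0$. The fundamental groups of the components of $Y(H_{j_0} U^{(\p)})$ are torsion-free arithmetic groups, and the $H_j$ cut out chains of normal subgroups with trivial intersection. By L\"uck's approximation theorem \cite{Luck}, the limit is $p^{-nj_0}$ times the sum of the $i$-th $L^2$-Betti numbers of these groups. A lattice in a semisimple Lie group has nonzero $i$-th $L^2$-Betti number exactly when the Lie group has a compact Cartan subgroup and $i$ is the middle degree \cite{Bor, CG}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\NN_\kappa(h)$ be the counting function of $\EE(i, P, W, U)$.
\begin{enumerate}
\item We have $\NN_\kappa(h) = O(h^d)$, uniformly for $\kappa$ in an affinoid of $\widehat Z_0$.
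\item If $\mathfrak{G}$ has discrete series, $i = q$ and $U_\p$ is sufficiently small, then $\EE(q, P, W, U)$ has dimension $\dim Z$. The union of its components of this dimension maps onto $\fz'$ with infinite fibres, and $\limsup \NN_\kappa(h)/h^d > 0$ for almost all $\kappa \in \widehat Z_0(K)$.
\item If $\mathfrak{G}$ is semisimple, $P$ contains no simple factor of $G$, and either $\mathfrak{G}$ has no discrete series or $i \ne q$, then $\NN_\kappa(h) = O(h^{d-1})$ for every $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply theorems \ref{thm:upper}, \ref{thm:positive} and \ref{thm:torsion} respectively to $V^i$, using proposition \ref{prop:corank}. The upper bound for the dimension is that of \cite{HL}.
\end{proof}

\subsection{Classical points}

Suppose $\mathfrak{G}$ has discrete series. Following \cite{HL}, we call $(\omega_X \theta, \lambda) \in \widehat Z \times \Spec \HH^{\rm sph}$ a \emph{classical point} if $X \in \mathcal{X}$ and $(\theta, \lambda)$ is a system of eigenvalues in the smooth Jacquet module $J_P(\Pi^q_X)^{U_\p}$. We use the same twist by $\omega_X$ to define slopes in this Jacquet module. Write $\EE_j = \EE(q, P, W, D_j \times U^{(\p)})$.

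\begin{theorem}\label{thm:classical}~
\begin{enumerate}
\item If $U_\p$ is sufficiently small, the classical points lying on $\EE(q, P, W, U)$ have Zariski closure of dimension $\dim Z$.
\item Fix $X \in \mathcal{X}$ and a sufficiently large $h$, and let $\mathcal{S}_j$ be the part of $J_P(\Pi^q_X)^{D_j Z_{2j}}$ of slope $\le h$. Let $\mathcal{S}_j^{\rm bad}$ be the sum of the generalised eigenspaces in $\mathcal{S}_j$ whose points do not lie on a component of $\EE_j$ of dimension $\dim Z$. Then $\mathcal{S}_j \ne 0$ for large $j$, and
\[ \dim \mathcal{S}_j^{\rm bad} / \dim \mathcal{S}_j = O(p^{-j}). \]
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of the previous section, with $V = V^q$. By \cite[4.3.4]{Eme-jac} and lemma \ref{lem:smooth}(i), $J_P(\Pi^q_X)^{M_j, \chi}$ is the part of $(\Pi_X^q)^{H_j, \chi}$ on which $T$ is invertible. So the edge map of \eqref{eq:ss} gives a $Z$- and $\HH^{\rm sph}$-equivariant map between the parts of slope $\le h$,
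\begin{equation}\label{eq:edge}
J_P(\Pi^q_X)^{M_j, \chi}_{\le h} \to (\pi_X^0)^{H_j, \chi}_{\le h}.
\end{equation}
Its kernel and cokernel are filtered by subquotients of the slope $\le h$ parts of the spaces $\Ext^k_\fg(X, V^i_\la)^{H_j, \chi}$ with $k \ge 1$. By lemmas \ref{lem:betti} and \ref{lem:ext}, for fixed $h \ge 1$ they have dimension $O(p^{(n-1)j})$, uniformly in $X \in \mathcal{X}$ and in $\chi$.

(1) Fix $X_1$, and take $h = C_1$ as in proposition \ref{prop:many}. Choose $j$ so large that the cokernel of \eqref{eq:edge} always has dimension less than $c\,r p^{nj}$, and choose a generic $\chi$. It suffices to treat $U_\p = D_j$. Let $B \subseteq \widehat Z_j$ be a polydisc around $\omega_{X_1}\chi$ over which the numbers of zeros of $\Phi$ and $\Phi_0$ in $|t| \le p^h$ are constant. Then $\NN_\kappa(h) \ge \NN_\kappa^+(h) \ge c\,r p^{nj}$ for all $\kappa \in B$, and the part $\EE'$ of $\EE_j$ of slope $\le h$ over $B$ is finite over $B$.

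Twist the highest weight of $X_1$ by characters of $M$ which are sufficiently dominant and sufficiently divisible by $p$. This gives representations $X \in \mathcal{X}$ which satisfy the hypothesis of lemma \ref{lem:classical}, and whose weights $\kappa = \omega_X\chi$ form a Zariski-dense subset of $B$. For these the target of \eqref{eq:edge} has dimension $\NN_\kappa(h)$, so the map is nonzero. Thus $\EE'$ has a classical point above each such $\kappa$. Since $\EE' \to B$ is finite, the Zariski closure of these points maps onto $B$.

(2) Take $X_1 = X$ and $h \ge C_1$. The space $\mathcal{S}_j$ is the direct sum of the sources of \eqref{eq:edge} over the $p^{\ell j}$ characters $\chi$. For generic $\chi$ the target has dimension at least $b_0 - b_1$, by proposition \ref{prop:many}(i) and lemma \ref{lem:ext}. Hence $\dim \mathcal{S}_j \gg p^{(n + \ell)j}$.

Now let $\chi$ be arbitrary and $\kappa = \omega_X\chi$. Each stalk $\FF_\delta$ is the direct sum of the stalks of $\overline{\FF}$ above $\delta$. At a point lying on no $\ell$-dimensional component, the stalk of $\overline{\FF}$ has rank zero over weight space. So the generalised eigenspaces in $\mathcal{J}^{Z_j = \kappa}$ of slope $\le h$ at such points have total dimension at most $\NN_\kappa(h) - \NN^+_\kappa(h)$. This is $O(p^{(n-1)j})$, by proposition \ref{prop:series}(ii) and lemma \ref{lem:betti}. Adding the kernel of \eqref{eq:edge} and summing over $\chi$, we obtain $\dim \mathcal{S}_j^{\rm bad} = O(p^{(n + \ell - 1)j})$.
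\end{proof}

\begin{remarks}
Let $\mathfrak{G}_1$ be the norm one group of an indefinite quaternion division algebra over $\mathbb{Q}$, split at $p$, and let $P_1$ be a Borel subgroup of $G_1 = \mathfrak{G}_1(\Qp)$. For this group $\tilde H^0 = K$ and $\tilde H^2 = 0$, and the smooth vectors of $\tilde H^1$ are the classical $H^1$. The K\"unneth formula gives two examples.
\begin{enumerate}
\item The exponent $d - 1$ in theorem \ref{thm:main}(3) cannot be lowered in general. For $\mathfrak{G}_1^2$ and $P = P_1^2$ we have $d = q = 2$, and $\tilde H^1 \otimes \tilde H^0$ occurs in degree $1$. By theorem \ref{thm:main}(2) for $\mathfrak{G}_1$, there are weights with $\limsup \NN_\kappa(h)/h > 0$ in this degree.
\item Not every classical point of degree $q$ need lie on the eigenvariety. Take $\mathfrak{G}_1^3$, with $P = G_1^2 \times P_1$ and $W$ trivial. Then $\tilde H^3$ is the completed tensor cube of $\tilde H^1$, so every point of the eigenvariety has eigenvalues from the classical $H^1$ on the first factor. The classical points coming from $H^0 \otimes H^2 \otimes H^1$ are missed.
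\end{enumerate}
\end{remarks}

\subsection{Failure of equidimensionality}

Let $F = \mathbb{Q}(\sqrt{5})$, and let $\mathfrak{G}$ be the norm one group of the quaternion algebra over $F$ ramified at $(\sqrt{5})$ and at one real place. Let $\p = (2)$, which is inert, and let $U = U^{(\p)}$ be the level defined by a maximal order. Then $G = {\rm SL}_2(F_\p)$ and $q = 1$. Let $P$ be the upper triangular subgroup, with Lie algebra $\fb$, so that $D$ is trivial and $d = \ell = 2$.

\begin{theorem}\label{thm:example}
The space $\EE(1, P, K, U)$ has dimension $2$, and it has a point lying on no component of dimension $2$.
\end{theorem}

\begin{proof}
The first statement is theorem \ref{thm:main}(2). Let $\delta_0$ be the character of $P$ on $\bigwedge^2 \fn'$. It sends $\operatorname{diag}(x, x^{-1})$ to $N_{F_\p/\mathbb{Q}_2}(x)^{-2}$, and $u(\delta_0) = 1$. We will show that $m(\delta_0) > 0$ and $\rho(\delta_0) = 0$, for $V = V^1$.

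Let $\Lambda = \mathfrak{G}(F) \cap U^{(\p)}$, which is dense in $G$ by strong approximation. Let ${\rm Iw} \subseteq G$ be the standard Iwahori subgroup, and $\Gamma = \Lambda \cap {\rm Iw}$. Completed cohomology is cohomology with coefficients in continuous functions \cite{Hill}. So, by exactness of locally analytic vectors and Shapiro's lemma,
\[ V^i_\la = H^i(\Gamma, C^\la({\rm Iw})) = H^i(\Lambda, C^\la(G)), \]
with $G$ acting by right translation. By the Poincar\'e lemma, $C^\la(G)$ is acyclic for $\Hom_\fb(\delta_0, -)$. We obtain a spectral sequence of $P$-representations
\[ \Ext^k_\fb(\delta_0, V^i_\la) \Rightarrow H^{k+i}(\Gamma, Q), \qquad Q = \Hom_\fb(\delta_0, C^\la({\rm Iw})). \]

As $\Gamma/\{\pm 1\}$ is a cocompact Fuchsian group, $H^2(\Gamma, Q)$ is the space of coinvariants $Q_\Gamma$. We claim this is zero. As a representation of $\Nbar \cap {\rm Iw} \cong \mathbb{Z}_2^2$, the space $Q$ is a direct sum of copies of $C^\la(\mathbb{Z}_2^2)$. If $g$ is a basis element of this group, then $g - 1$ shifts Mahler coefficients, so it is surjective on $Q$. Since $\Gamma$ is finitely generated and dense in ${\rm Iw}$, the elements $\gamma - 1$ with $\gamma \in \Gamma$ generate the augmentation ideal of $\OO[[{\rm Iw}]]$ as a right ideal. This ideal contains $g - 1$, which proves the claim.

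Now $V^0 = K$, and $\Ext^2_\fb(\delta_0, K) = H^2(\fn, K) \otimes \delta_0^{-1}$ is the trivial representation of $P$. So the differential $d_2$ is a surjection of smooth $P$-representations $\Hom_\fb(\delta_0, V_\la) \to K$. Taking $P_j$-invariants gives a nonzero linear form on $S_\kappa(V)$, for $\kappa = \delta_0|_{Z_j}$, which transforms under $Z^+$ by $\delta_0$. In particular it is $T$-invariant. By proposition \ref{prop:improve}, it is nonzero on the Banach space $S_\kappa(V) \cap \cA_0^{b_0}$. As $T$ is compact, this space is the sum of its generalised $1$-eigenspace and a subspace on which $T - 1$ is bijective. The form kills the second summand, so it is nonzero on the first. Hence $m(\delta_0) > 0$, by corollary \ref{cor:model}(ii).

Suppose $\rho(\delta_0) > 0$. Apply proposition \ref{prop:series}(i) to the maximal compact subgroup $Z_0 \cong \mu_6 \times \mathbb{Z}_2^2$ of $Z$. As $\delta_0$ is trivial on $\mu_6$, its restriction lies in the same component of $\widehat Z_0$ as the trivial character. On this component $\Phi$ has coefficients in $\OO[[w_1, w_2]]$, so its number of unit roots is constant. There is therefore a point of slope $0$ in the support of $\FF$ which is trivial on $Z_0$. By lemma \ref{lem:classical} with $h = 0$, it occurs in the Jacquet module of the smooth vectors of $V$. An admissible smooth representation whose Jacquet module contains an unramified character has Iwahori-fixed vectors, so $V^{\rm Iw} \ne 0$. Since $H^1(\fg, K) = H^2(\fg, K) = 0$, \eqref{eq:ss} identifies $V^{\rm Iw}$ with $H^1(\Gamma, K)$.

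However, the norm one group of the maximal order is, modulo $\pm 1$, the triangle group of signature $(3, 3, 5)$ \cite{Tak}. The subgroup $\Gamma$ is a point stabiliser for its transitive action on the five points of $\mathbb{P}^1(\mathbb{F}_4)$, through ${\rm SL}_2(\mathbb{F}_4) \cong A_5$. Elements of odd order inject under reduction modulo $2$, so the three generators act as two $3$-cycles and a $5$-cycle. By the Riemann--Hurwitz formula, the quotient of the upper half-plane by $\Gamma$ has Euler characteristic $10 - (2 + 2 + 4) = 2$. Thus $H^1(\Gamma, K) = 0$, a contradiction.
\end{proof}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}

\begin{thebibliography}{DDMS99}

\bibitem[AW14]{AW}
Konstantin Ardakov and Simon Wadsley, \emph{Verma modules for Iwasawa algebras are faithful}, M\"unster J. Math. \textbf{7} (2014), 5--26.

\bibitem[BD21]{BD}
Christophe Breuil and Yiwen Ding, \emph{Bernstein eigenvarieties}, arXiv:2109.06696.

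\bibitem[Bor85]{Bor}
Armand Borel, \emph{The $L^2$-cohomology of negatively curved Riemannian symmetric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 95--105.

\bibitem[Buz07]{Buz}
Kevin Buzzard, \emph{Eigenvarieties}, $L$-functions and Galois representations, London Math. Soc. Lecture Notes, vol. 320, Cambridge Univ. Press, 2007, pp.~59--120.

\bibitem[BW21]{BW}
Daniel Barrera Salazar and Chris Williams, \emph{Parabolic eigenvarieties via overconvergent cohomology}, Math. Z. \textbf{299} (2021), 961--995.

\bibitem[CE09]{CE}
Frank Calegari and Matthew Emerton, \emph{Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms}, Ann. of Math. (2) \textbf{170} (2009), 1437--1446.

\bibitem[CG85]{CG}
Jeff Cheeger and Mikhael Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

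\bibitem[CM98]{CM}
Robert Coleman and Barry Mazur, \emph{The eigencurve}, Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Notes, vol. 254, Cambridge Univ. Press, 1998, pp.~1--113.

\bibitem[CS17]{CS}
Ana Caraiani and Peter Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. (2) \textbf{186} (2017), 649--766.

\bibitem[DDMS99]{DDMS}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, second ed., Cambridge Univ. Press, 1999.

\bibitem[Eme06a]{Eme-jac}
Matthew Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 775--839.

\bibitem[Eme06b]{Eme-int}
\bysame, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. \textbf{164} (2006), 1--84.

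\bibitem[Fu21]{Fu-der}
Weibo Fu, \emph{A derived construction of eigenvarieties}, arXiv:2110.04797.

\bibitem[Fu22]{Fu-bia}
\bysame, \emph{Sharp bounds for multiplicities of Bianchi modular forms}, arXiv:2201.11190.

\bibitem[Han17]{Han}
David Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, with an appendix by James Newton, J. Reine Angew. Math. \textbf{730} (2017), 1--64.

\bibitem[Har79]{Har}
Michael Harris, \emph{$p$-adic representations arising from descent on abelian varieties}, Compositio Math. \textbf{39} (1979), 177--245; correction, ibid. \textbf{121} (2000), 105--108.

\bibitem[Hil10]{Hill}
Richard Hill, \emph{On Emerton's $p$-adic Banach spaces}, Int. Math. Res. Not. (2010), no.~18, 3588--3632.

\bibitem[HL11]{HL}
Richard Hill and David Loeffler, \emph{Emerton's Jacquet functors for non-Borel parabolic subgroups}, Doc. Math. \textbf{16} (2011), 1--31.

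\bibitem[Kap50]{Kap}
Irving Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 356--357.

\bibitem[Loe11]{Loe}
David Loeffler, \emph{Overconvergent algebraic automorphic forms}, Proc. London Math. Soc. (3) \textbf{102} (2011), 193--228.

\bibitem[LP26]{LP}
Kai-Wen Lan and Lue Pan, \emph{Some vanishing results for the rational completed cohomology of Shimura varieties}, arXiv:2603.27932.

\bibitem[L{\"u}c94]{Luck}
Wolfgang L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[LWX17]{LWX}
Ruochuan Liu, Daqing Wan and Liang Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. \textbf{166} (2017), 1739--1787.

\bibitem[Man22]{Mann}
Stephen Mann, \emph{Faithfulness of generalised Verma modules for Iwasawa algebras}, arXiv:2202.08170.

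\bibitem[Roc98]{Roc}
Alan Roche, \emph{Types and Hecke algebras for principal series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 361--413.

\bibitem[Rod75]{Rod}
Fran\c{c}ois Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Non-commutative harmonic analysis, Lecture Notes in Math., vol. 466, Springer, 1975, pp.~151--171.

\bibitem[ST02]{ST-ban}
Peter Schneider and Jeremy Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. \textbf{127} (2002), 359--380.

\bibitem[ST03]{ST-adm}
\bysame, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

\bibitem[Tak77]{Tak}
Kisao Takeuchi, \emph{Commensurability classes of arithmetic triangle groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 201--212.

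\bibitem[Tar22]{Tar}
Guillem Tarrach, \emph{$S$-arithmetic (co)homology and $p$-adic automorphic forms}, arXiv:2207.04554.

\bibitem[Urb11]{Urb}
Eric Urban, \emph{Eigenvarieties for reductive groups}, Ann. of Math. (2) \textbf{174} (2011), 1685--1784.

\bibitem[Ye20]{Ye}
Lynnelle Ye, \emph{Slopes in eigenvarieties for definite unitary groups}, arXiv:2004.12490.

\end{thebibliography}
\end{document}
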